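\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bFix}{\operatorname{\mathbf{Fix}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nef divisors and restricted algebras]
{Nef divisors and restrictions of log canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Ambro's theorem on the
restriction of a log canonical algebra of general type to a divisor.
Both parts of the theorem are deduced from one extension property
of nef divisors.
\end{abstract}

\maketitle

\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
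\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Induction on the dimension in birational geometry depends on knowing
which log pluricanonical forms on a divisor $Y$ come from the ambient
variety $X$. When $Y$ is the whole boundary, the work of
Siu~\cite{Siu98}, Kawamata~\cite{Kaw99} and Nakayama~\cite{Nak04}
shows, under a bigness assumption, that all forms of degree at least
two extend. This fails for a general boundary. Hacon and
M\textsuperscript{c}Kernan~\cite{HM05} discovered that the forms which
do extend are those attached to a smaller boundary, and
Ambro~\cite[Theorem 0.1]{Amb06} proved the following precise version
for pairs of general type. The purpose of this paper is to simplify
its proof. The ground field $k$ is algebraically closed, of
characteristic zero.

\begin{thm}[Ambro]\label{mr}
Let $\pi\colon X\to S$ be a projective surjective morphism, where $X$
is a nonsingular variety with canonical divisor $K$. Let $B$ be an
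$\R$-divisor with simple normal crossings support, having a component
$Y$ of multiplicity one such that $\lfloor B-Y\rfloor=0$. Put
$D=K+B$ and $B_Y=(B-Y)\vert_Y$. Suppose that
\begin{itemize}
\item[(a)] $D\sim_\Q A+C$ for $\R$-divisors $A,C$ of multiplicity
zero at $Y$, with $A$ $\pi$-ample and $C\ge 0$;
\item[(b)] the pair $(Y,B_Y)$ is canonical in codimension at least two.
\end{itemize}
Let $F_i$ be the fixed part of the restriction to $Y$ of the relative
linear system of $iD$, and set
$$
N=\lim_{i\to\infty}F_i/i,\qquad \Theta=\max(B_Y-N,0).
$$
Then, for all $n\ge 1$,
\begin{equation}\label{inc}
\im\bigl(\pi_*\cO_X(nD)\to \pi_*\cO_Y(nK_Y+nB_Y)\bigr)
\subseteq \pi_*\cO_Y(nK_Y+n\Theta).
\end{equation}
Moreover:
\begin{itemize}
\item[(1)] Equality holds when $n\ge 2$ and $\{nB\}\le B$, and also
when $n=1$ and $\pi(Y)\ne\pi(X)$.
\item[(2)] If $B$ is rational and $K_Y+\Theta$ admits a Zariski
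decomposition over $S$, then $\Theta$ is rational and
$\bigoplus_{n\ge 0}\pi_*\cO_Y(nK_Y+n\Theta)$ is a finitely generated
$\cO_S$-algebra.
\end{itemize}
\end{thm}

The divisor $F_i$, given by formula~\eqref{fix} below, is written
$(\bFix(iK+iB)\vert_Y)_Y$ in~\cite{Amb06}. A Zariski decomposition in
(2) consists of a proper birational morphism $\nu\colon Y'\to Y$ and a
relatively nef and big $\R$-divisor $P\le\nu^*(K_Y+\Theta)$ such that
$\pi_*\nu_*\cO_{Y'}(nP)=\pi_*\cO_Y(nK_Y+n\Theta)$ for all $n\ge 0$.

The assertions are local on $S$, so {\em from now on $S$ is affine}.
We deduce them from the following statement, in which klt divisors
may have negative coefficients (see \S 1 for the notation).

\begin{thm}\label{nef}
In the setting of Theorem~\ref{mr}, let $\nu\colon Y'\to Y$ be a
projective birational morphism with $Y'$ nonsingular, and let $P$ be a
nef $\R$-divisor on $Y'$ with $P\le\nu^*(K_Y+\Theta)$. Let $t>0$ be a
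real number and $M$ an integral divisor on $Y'$ such that
$M-K_{Y'}-tP$ is klt. Then
$$
H^0(Y',M)\subseteq H^0(X,K+Y+\lceil tD\rceil)\vert_Y.
$$
\end{thm}

To extend a section $s$ of degree $n$, we take $P=-\frac1n(s)$. To
prove (2), we take the positive part of the Zariski decomposition.

Let us compare this with earlier proofs. Ambro works with b-divisors
and two sequences of auxiliary boundaries, and establishes a separate
saturation property for (2). The closest later results are the lifting
theorems of Hacon--M\textsuperscript{c}Kernan~\cite[Theorem 6.3]{HM10},
Ein--Popa~\cite{EP12} and Cascini--Lazi\'c~\cite[Theorem 3.4]{CL12}.
The last of these has the simplest algebraic proof known to us. In
\cite{HM10,CL12} the boundary is rational and contains an ample
divisor. One first treats a base locus in good position with respect
to the boundary, and then reduces to this case by resolving a linear
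system on $X$ and subtracting its fixed part from the boundary.

Here there is no such reduction, and $(X,B)$ is never replaced by
another pair. The definition of $\Theta$ enters only through the
inequality~\eqref{coef}, which has enough room to absorb the difference
between the limit $N$ and an actual divisor. Assumption (b) enters only
through~\eqref{can}. As a result, (1) is obtained directly for real
boundaries, without auxiliary boundaries, asymptotic multiplier ideals
or diophantine approximation. The saturation needed in (2) is another
case of the same statement, and the rationality of $\Theta$ is read off
from a formula.

Several ideas are borrowed. The induction on the degree with a fixed
ample twist, and the removal of the twist by scaling, are due to
Siu~\cite{Siu98}; see also P\u aun~\cite{Pau07} and
\cite[Theorem 4.1]{HM10}. The use of a convex combination of two
divisors in the inductive step follows~\cite[\S 3]{CL12}.
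Lemmas~\ref{free} and~\ref{lift} are standard. The proof that the
positive part is rational and semiample follows Kawamata~\cite{Kaw87},
with Shokurov's idea of saturation~\cite{Sho03}, as does the
criterion~\cite{Amb05} quoted for this purpose in~\cite{Amb06}. We give
that argument in full, including the nonvanishing theorem it needs.
Thus the only deep results we quote are resolution of singularities,
Kawamata--Viehweg vanishing and, for $n=1$, Koll\'ar's torsion freeness.

There is also a route through a log minimal model of $(X,B)$
\cite[Lemma 2.4]{Amb06}, but the construction of that model
in~\cite{BCHM} rests on the lifting theorem. For analytic extension
theorems, under different hypotheses, see~\cite{DHP13,CP26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Divisors and sections}

Varieties other than $S$ are nonsingular and projective over $S$.
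Ampleness, nefness, bigness and numerical equivalence are relative to
$S$. A {\em model} of $V$ is a variety $V'$ with a projective birational
morphism $V'\to V$. A set of $\R$-divisors is {\em bounded} if they are
supported on a fixed divisor and have bounded coefficients. Sections
are rational functions:
$$
H^0(V,G)=\{u\in k(V)^\times;\ (u)+G\ge 0\}\cup\{0\}.
$$
A general section is a general $k$-linear combination of finitely many
generators of this $\cO(S)$-module.

The canonical divisors of all models of a variety are defined by the
same rational form. On $X$ we choose a form with a simple pole along
$Y$, and on $Y$ its residue. Thus $\mult_Y(D)=0$ and
$D\vert_Y=K_Y+B_Y$. If $G$ is an $\R$-divisor on $X$ with
$\mult_Y(G)=0$, we write $G\vert_{Y'}$ for its pullback to a model $Y'$
of $Y$, and $H^0(X,G)\vert_Y\subseteq k(Y)$ for the space of
restrictions of its sections. In this notation
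\begin{equation}\label{fix}
F_i=\min\{(u)+iD\vert_Y;\ 0\ne u\in H^0(X,iD)\vert_Y\},
\end{equation}
the minimum being taken at each prime divisor.

Replacing $A$ by $D-C$, we assume that $A\le D$. Since
$\lfloor iA\rfloor$ is free for $i\gg 0$, the divisor $F_i$ is defined
for $i\gg 0$. We have $0\le F_{i+j}\le F_i+F_j$, so the limit $N$
exists at each prime divisor and equals $\inf_i F_i/i$. Note that
$0\le\Theta\le B_Y$, and that $B_Y-\Theta$ agrees with $N$ at every
component of $\Theta$.

\subsection{Klt divisors}

Let $\Gamma$ be an $\R$-divisor on $V$. Its {\em log pullback} to a
model $\mu\colon V'\to V$ is $\mu^*(K_V+\Gamma)-K_{V'}$. We call
$\Gamma$ {\em klt} if all its log pullbacks have coefficients less than
one. It is enough to check this on one log resolution, which gives the
following properties.
\begin{itemize}
\item[(K1)] A divisor smaller than a klt divisor is klt. Being klt is
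an open condition among divisors supported on a fixed divisor.
\item[(K2)] If $\Gamma$ is klt, $U$ is a general member of a free linear
system and $0\le c<1$, then $\Gamma+cU$ is klt.
\item[(K3)] Let $R$ be a nonsingular reduced divisor, and suppose that
$\mult_E(\Gamma)<1$ for every component $E$ of $R$. Then
$(1-\eta)R+\eta\Gamma$ is klt for $0<\eta\ll 1$.
\end{itemize}
Property (K2) follows from Bertini's theorem. For (K3), take a log
resolution of $R$ and $\Gamma$. Log pullback commutes with convex
combinations, and the log pullback of $R$ has coefficient one at the
proper transform of $R$ and at most zero elsewhere.

\subsection{Vanishing}

We use the Kawamata--Viehweg theorem in the following form: if $Q$ is
an ample $\R$-divisor on $V$, or a birational pullback of an ample
$\R$-divisor, and $\{Q\}$ has simple normal crossings support, then
$H^i(V,K_V+\lceil Q\rceil)=0$ for $i>0$. See~\cite[\S 1-2]{KMM}; the
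real case follows from the rational one by perturbing the coefficients.

\begin{lem}\label{free}
If $P$ is a nef $\R$-divisor on $V$, there is an integral divisor $H$
such that $\lfloor mP\rfloor+H$ is free for every integer $m\ge 0$.
\end{lem}

\begin{proof} Let $H_0$ be very ample. The divisors $\{mP\}$ are
bounded, so we can choose $H$ with $H-\{mP\}-K_V-(\dim V)H_0$ ample for
all $m$. Then $H^i(V,\lfloor mP\rfloor+H-iH_0)=0$ for $i>0$. This says
that $\lfloor mP\rfloor+H$ is $0$-regular, so it is free by Mumford's
theorem~\cite[\S 1.8]{Laz04}.
\end{proof}

\begin{lem}\label{lift}
Let $Q$ be an ample $\R$-divisor on $X$ with $\mult_Y(Q)=0$. Let $M$ be
an integral divisor on a model $Y'$ of $Y$ such that
$M-K_{Y'}-Q\vert_{Y'}$ is klt. Then
$$
H^0(Y',M)\subseteq H^0(X,K+Y+\lceil Q\rceil)\vert_Y.
$$
\end{lem}

\begin{proof} Let $0\ne u\in H^0(Y',M)$. The divisor
$-(u)-K_Y-Q\vert_Y$ is klt, since its log pullback to $Y'$ is at most
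$M-K_{Y'}-Q\vert_{Y'}$. Let $\mu\colon X'\to X$ be a log resolution of
$Y$ and $Q$, and let $Y''$ be the proper transform of $Y$. The
coefficients of $(u)+K_{Y''}+Q\vert_{Y''}$ are greater than $-1$, so
$u$ is a section of
$$
K_{Y''}+\lceil Q\vert_{Y''}\rceil=
(K_{X'}+Y''+\lceil\mu^*Q\rceil)\vert_{Y''}.
$$
As $H^1(X',K_{X'}+\lceil\mu^*Q\rceil)=0$, it extends to a section of
$K_{X'}+Y''+\lceil\mu^*Q\rceil$. The push forward of this divisor to
$X$ is $K+Y+\lceil Q\rceil$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The extension property of nef divisors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{nef}]
We may pull back $P$ and $M$ to a higher model, so we assume that the
proper transform $R$ of $\Supp(\Theta)$ on $Y'$ is nonsingular. We
identify its components with those of $\Theta$. By (b) and
$\Theta\le B_Y$, the log pullback of $\Theta$ has no positive
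coefficient at an exceptional divisor. Therefore
\begin{equation}\label{can}
\lceil P\rceil\le K_{Y'}+R.
\end{equation}

By Lemma~\ref{free}, there is an integral divisor $H'$ on $Y'$ such that
$$
M_m=\lfloor mP\rfloor+H'
$$
is free for all $m\ge 0$. Extend finitely many generators of
$H^0(Y',H')$ to rational functions on $X$ which are regular at the
generic point of $Y$. Let $H\ge 0$ be an integral divisor with
$\mult_Y(H)=0$ which bounds their poles. Then
$H^0(Y',H')\subseteq H^0(X,H)\vert_Y$, and since $H'$ is free,
$H'\le H\vert_{Y'}$. Set
$$
L_m=\lceil mD\rceil+H.
$$
The divisors $L_{m+1}-K-Y-mD$ are bounded. After adding to $H$ a
sufficiently ample effective divisor not containing $Y$, they are all
ample.

{\em Step 1.} For every $m\ge 0$ we have
\begin{equation}\label{ind}
H^0(Y',M_m)\subseteq H^0(X,L_m)\vert_Y.
\end{equation}
The case $m=0$ holds by the choice of $H$. Assume~\eqref{ind} for some
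$m$, and put $L=L_{m+1}-K-Y$. Since $K+Y$ is integral and $K+Y\le D$,
we have $L_m\le L$. By Lemma~\ref{lift}, it suffices to find an ample
$Q\le L$, with $\mult_Y(Q)=0$, such that
$$
\Gamma(Q)=M_{m+1}-K_{Y'}-Q\vert_{Y'}
$$
is klt. It will be a convex combination of two divisors $Q_0$ and $Q_1$.

Let $W=D+\frac1i(w)\ge 0$, where $i\gg 0$ and $w\in H^0(X,iD)$ is
general. Then $\mult_Y(W)=0$ and, by the definition of $N$, we have
$m\cdot\mult_E(W\vert_Y-N)<1$ for every component $E$ of $\Theta$.
The divisor $Q_1=L-mW$ is ample, and $Q_1\le L$. We have
$$
M_{m+1}-L_{m+1}\vert_{Y'}\le (m+1)(P-D\vert_{Y'})
\le (m+1)\nu^*(\Theta-B_Y).
$$
At a component $E$ of $R$, the divisor $K_{Y'}$ agrees with
$(K+Y)\vert_{Y'}$, and $B_Y-\Theta$ agrees with $N\ge 0$. Hence
\begin{equation}\label{coef}
\mult_E\Gamma(Q_1)\le m\cdot\mult_E(W\vert_Y)-(m+1)\mult_E(N)<1.
\end{equation}
By (K3), we can fix $\eta\in(0,1)$ such that
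$(1-\eta)R+\eta\Gamma(Q_1)$ is klt.

Now let $u\in H^0(Y',M_m)$ be general and put $U=(u)+M_m$.
By~\eqref{ind}, $u$ extends to $\tilde u\in H^0(X,L_m)$. The principal
divisor $Q_0=-(\tilde u)$ satisfies $Q_0\le L_m\le L$ and
$Q_0\vert_{Y'}=M_m-U$. By~\eqref{can},
$$
\Gamma(Q_0)=\lfloor (m+1)P\rfloor-\lfloor mP\rfloor-K_{Y'}+U\le R+U.
$$
Thus $Q=(1-\eta)Q_0+\eta Q_1$ is ample, $Q\le L$, and
$$
\Gamma(Q)\le (1-\eta)R+\eta\Gamma(Q_1)+(1-\eta)U.
$$
The right hand side is klt by (K2). This proves~\eqref{ind} for $m+1$.

{\em Step 2.} We remove the twists $H$ and $H'$. By (K1), we can write
$t=c+\epsilon$, with $c,\epsilon>0$, so that
$$
\Gamma=M-K_{Y'}-cP-\epsilon A\vert_{Y'}
$$
is klt. The divisors $L_m-mD$ and
$\Xi_m=mP-M_m+(L_m-mD)\vert_{Y'}$ are bounded. Fix $m>c$ so large that
$\epsilon A-\frac cm(L_m-mD)$ is ample and $\Gamma+\frac cm\Xi_m$ is
klt. As before, let $u\in H^0(Y',M_m)$ be general, put $U=(u)+M_m$, and
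extend $u$ to $\tilde u\in H^0(X,L_m)$. The divisor
$$
Q=\epsilon A+cD-\frac cm\bigl((\tilde u)+L_m\bigr)
$$
is ample, and $Q\le tD$ because $A\le D$. Moreover
$$
M-K_{Y'}-Q\vert_{Y'}=\Gamma+\frac cm\Xi_m+\frac cm U
$$
is klt by (K2). The theorem follows from Lemma~\ref{lift}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{mr}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If $0\ne u\in H^0(X,nD)\vert_Y$, then
$$
(u)+n(K_Y+B_Y)\ge F_n\ge nN\ge n(B_Y-\Theta),
$$
which gives~\eqref{inc}. For a real number $b$, the inequality
$\{nb\}\le b$ is equivalent to $\lceil (n-1)b\rceil\le nb$. Applying
this to the coefficients of $B-Y$, we obtain
\begin{equation}\label{round}
K+Y+\lceil (n-1)D\rceil\le nD\qquad\mbox{if }\{nB\}\le B.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mr}$(1)$]
Let $n\ge 2$ and $0\ne s\in H^0(Y,nK_Y+n\Theta)$. The divisor
$P=-\frac1n(s)$ is numerically trivial, and $P\le K_Y+\Theta$. The
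function $s$ is a section of the integral divisor $M=nP$, and
$$
M-K_Y-(n-1)P=P-K_Y\le\Theta
$$
is klt. By Theorem~\ref{nef}, with $Y'=Y$ and $t=n-1$, it extends to a
section of $K+Y+\lceil (n-1)D\rceil$. If $\{nB\}\le B$, this is a
section of $nD$ by~\eqref{round}.

For $n=1$, the claim is that $\pi_*\cO_X(K+Y)\to\pi_*\cO_Y(K_Y)$ is
surjective. Its cokernel is a subsheaf of $R^1\pi_*\cO_X(K)$ supported
on $\pi(Y)\ne S$. It is zero by Koll\'ar's
theorem~\cite[Theorem 2.1]{Kol86}: the higher direct images of the
canonical sheaf of a nonsingular variety under a projective surjective
morphism are torsion free.
\end{proof}

For (2) we need Shokurov's nonvanishing theorem~\cite{Sho85} for real
divisors (cf.~\cite{Kaw87}). We include its usual proof. Let $P$ be a
nef $\R$-divisor on $V$. An {\em approximation} of $P$ is a sequence of
integral divisors $P_j$ such that the numerical class of $n_jP-P_j$
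tends to zero, for some integers $n_j\to\infty$. An $\R$-divisor
$\Gamma$ is {\em admissible} if $aP-K_V-\Gamma$ is ample for $a\gg 0$.
This condition is open and convex, and it implies that
$P_j-K_V-\Gamma$ is ample for $j\gg 0$.

\begin{lem}\label{nv}
Let $\Gamma$ be an admissible klt divisor on $V$ with simple normal
crossings support.
\begin{itemize}
\item[(i)] For every approximation of $P$, we have
$H^0(V,P_j-\lfloor\Gamma\rfloor)\ne 0$ for $j\gg 0$.
\item[(ii)] Let $F\ge 0$ be an $\R$-divisor such that
$\Supp(\Gamma)\cup\Supp(F)$ has simple normal crossings and $\Gamma+F$
is admissible but not klt. Then $F$ has a component $T$ with the
following property: for every approximation of $P$ and $j\gg 0$, some
nonzero $u\in H^0(V,P_j-\lfloor\Gamma\rfloor)$ satisfies
$\mult_T((u)+P_j)=0$.
\end{itemize}
\end{lem}

\begin{proof} We use induction on $d=\dim V$, the case $d=0$ being
trivial.

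(ii) After increasing the coefficients of $F$ slightly, there is
$c\in(0,1]$ such that $\Gamma+cF=T+\Delta$, where $T$ is a component of
$F$, $\mult_T(\Delta)=0$, and $\Delta$ has coefficients less than one.
Since $T+\Delta$ is admissible, $\Delta\vert_T$ is admissible for the
class $P\vert_T$, and $H^1(V,P_j-\lfloor\Delta\rfloor-T)=0$ for
$j\gg 0$. By (i) on $T$, the line bundle
$\cO_T(P_j-\lfloor\Delta\rfloor)$ has a nonzero section for $j\gg 0$.
A lift $u$ of this section to $V$ is as required, because
$\lfloor\Delta\rfloor\ge\lfloor\Gamma\rfloor$.

(i) Suppose first that $V$ is complete and $P\equiv 0$. Then
$P_j\equiv 0$ for $j\gg 0$, and by vanishing and Riemann--Roch
$$
h^0(P_j-\lfloor\Gamma\rfloor)=\chi(P_j-\lfloor\Gamma\rfloor)
=\chi(-\lfloor\Gamma\rfloor)=h^0(-\lfloor\Gamma\rfloor)>0.
$$

In all other cases there is $F\ge 0$ with $\Gamma+F$ admissible and not
klt. If $V$ is not complete, take a large multiple of the divisor of a
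nonconstant regular function which has a zero. If $V$ is complete and
$P\not\equiv 0$, then $(aP-K_V-\Gamma)^d\to\infty$ as $a\to\infty$. So
there is an ample $\Q$-divisor $G$ with $G^d>d^d$ and $\Gamma+G$
admissible. Counting sections, we find an effective $F\sim_\Q G$ of
multiplicity greater than $d$ at a point outside $\Supp(\Gamma)$.

Let $\mu\colon V'\to V$ be a log resolution of $\Gamma$ and $F$. Let
$\Gamma'$ be the log pullback of $\Gamma$ plus a small effective
exceptional divisor whose negative is $\mu$-ample. Then (ii) applies to
$\mu^*P$, $\Gamma'$ and $\mu^*F$. Since $\mu_*\Gamma'=\Gamma$, the
sections it provides belong to $H^0(V,P_j-\lfloor\Gamma\rfloor)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mr}$(2)$]
Let $P\le\nu^*(K_Y+\Theta)$ be the positive part of the Zariski
decomposition. We may pull it back to any sufficiently high model
$\nu\colon Y'\to Y$. The closed sets
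$$
Z_n=\bigcap_{0\ne u\in H^0(Y',nP)}\Supp((u)+nP)
$$
satisfy $Z_{nn'}\subseteq Z_n$. Hence there is $r\ge 1$ such that
$H^0(Y',rP)\ne 0$ and $Z_r\subseteq Z_n$ for all $n$. By resolution of
singularities and Kodaira's lemma, we may assume that
\begin{itemize}
\item[(i)] $rP-F$ is integral and free, where $F\ge 0$ and
$\Supp(F)=Z_r$;
\item[(ii)] $P-C'$ is ample, for some $C'\ge 0$;
\item[(iii)] the union of the supports of $P,K_{Y'},F,C'$ has simple
normal crossings.
\end{itemize}

{\em Step 1.} We claim that $F=0$. The divisor $P-K_{Y'}$ is at most
the log pullback of $\Theta$, so $\Gamma=P-K_{Y'}+\epsilon C'$ is klt
for a small $\epsilon>0$. For every $c\ge 0$ the divisor $\Gamma+cF$ is
admissible, since
$$
(2+cr)P-K_{Y'}-\Gamma-cF=(P-\epsilon C')+c(rP-F)
$$
is ample. Suppose that $F\ne 0$. Then $\Gamma+cF$ is not klt for large
$c$, and Lemma~\ref{nv}(ii) provides a prime divisor $T\subseteq Z_r$.

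By Dirichlet's theorem, there are integers $n_j\to\infty$ with $n_jB$
integral, and integral divisors $P_j$ supported on $\Supp(P)$, such
that the coefficients of $\delta_j=n_jP-P_j$ tend to zero. We may assume
that $\mult_T(\delta_j)\le 0$ for all $j$. Indeed, if no subsequence
has this property, pass to one along which $\mult_T(\delta_j)$
decreases and $n_{j+1}-n_j\to\infty$, and replace $(n_j,P_j)$ by
$(n_{j+1}-n_j,P_{j+1}-P_j)$.

Fix $j\gg 0$ and put $M=P_j-\lfloor\Gamma\rfloor$. The divisor
$$
M-K_{Y'}-(n_j-1)P=\{\Gamma\}-\epsilon C'-\delta_j
$$
is klt by (K1). Theorem~\ref{nef}, \eqref{round} and~\eqref{inc} give
$$
H^0(Y',M)\subseteq H^0(X,n_jD)\vert_Y\subseteq
H^0(Y,n_jK_Y+n_j\Theta)=H^0(Y',n_jP).
$$
By the choice of $T$, some nonzero $u\in H^0(Y',M)$ satisfies
$\mult_T((u)+P_j)=0$. Then $(u)+n_jP$ is effective and has multiplicity
$\mult_T(\delta_j)\le 0$ at $T$. This contradicts
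$T\subseteq Z_r\subseteq Z_{n_j}$, and the claim follows.

{\em Step 2.} By Step 1, $rP$ is integral and free, so it defines a
morphism $f\colon Y'\to{\mathbb P}^l_S$. Serre's finiteness theorem,
applied to the sheaves $f_*\cO_{Y'}(\lfloor iP\rfloor)$ for
$0\le i<r$, shows that
$$
\bigoplus_{n\ge 0}H^0(Y',nP)=\bigoplus_{n\ge 0}H^0(Y,nK_Y+n\Theta)
$$
is a finite module over $\cO(S)[x_0,\ldots,x_l]$. Hence it is a
finitely generated algebra.

Finally, let $n\ge 2$ be a multiple of $r$ with $nB$ integral. By (1),
we have $H^0(X,nD)\vert_Y=H^0(Y',nP)$. Since $nP$ is free, \eqref{fix}
gives $F_n=n(D\vert_Y-\nu_*P)$. Therefore $N=D\vert_Y-\nu_*P$, and
$$
\Theta=\max(\nu_*P-K_Y,0)
$$
is rational.
\end{proof}

\end{document}
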